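\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,framed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist{nosep,topsep=1ex}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\ISA}{\mathrm{ISA}}
\newcommand{\BWT}{\mathrm{BWT}}
\newcommand{\LPF}{\mathrm{LPF}}
\newcommand{\LCE}{\mathrm{LCE}}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\Beg}{\mathrm{RangeBeg}}
\newcommand{\End}{\mathrm{RangeEnd}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\lk}{\mathrm{lk}}
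\newcommand{\Rect}{\mathrm{Rect}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\dol}{\texttt{\$}}
\newcommand{\hash}{\texttt{\#}}
\newcommand{\runin}[1]{\vspace{2ex}\noindent\textbf{#1}$\ \ $}

\begin{document}

\title{Verifying Suffix Array Functionality in Optimal Time:\\
Checking the BWT and Certifying the $\sqrt{\log n}$ Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A binary text of length $n$ can be read in $\Oh(n/\log n)$ time, but the best
published algorithms for its Burrows--Wheeler transform (BWT), its compact suffix
array, and its LZ77 factorization take $\Oh(n/\sqrt{\log n})$ time. The same
$\sqrt{\log n}$ gap appears in counting inversions and in dictionary matching.
Kempa and Kociumaka traced it to prefix range queries and arranged the affected
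problems into a hardness hierarchy.

We show that the gap disappears when an answer only has to be verified:
\begin{itemize}
\item Given a text over a constant alphabet and a string $B$, one can test in
  $\Oh(n/\log n)$ time, with constant one-sided error and no auxiliary
  information, whether $B$ is the BWT of the text.
\item Every other problem in the hierarchy has a non-interactive proof that a
  randomized verifier checks in time linear in the number of input words. This
  covers LZ77 factorization, longest common substring, dictionary matching, and
  batches of suffix array queries. For counting inversions, and for offline range
  counting in any fixed dimension, the proof takes only $m^{\epsilon}$ words on
  inputs of $m$ words.
\end{itemize}
All these running times are optimal. We do not obtain a faster construction
algorithm: our results show that any inherent $\sqrt{\log n}$ cost must lie in
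finding the answer.
\end{abstract}

\section{Introduction}\label{sec:intro}

The suffix array~\cite{MM93} lists the suffixes of a text in lexicographic order.
The compressed suffix array~\cite{GV05} and the FM-index~\cite{FM05}, which is
built on the Burrows--Wheeler transform (BWT)~\cite{BW94}, give access to it in
space proportional to the text. For a binary text of length $n$, the input and
the index both occupy $\Oh(n/\log n)$ machine words, so one may hope to build the
index in that much time.

The best published bound is $\Oh(n/\sqrt{\log n})$. It holds for the
BWT~\cite{KK19}, for suffix array indexes~\cite{KK23,KK26b}, for LZ77
factorization~\cite{KK24}, and for the longest common substring~\cite{CKPR21}. It
corresponds to the $\Oh(m\sqrt{\log m})$ time needed by Chan and
P\u{a}tra\c{s}cu~\cite{CP10} to count inversions in an array of $m$ words. Kempa
and Kociumaka gave two explanations for this coincidence. First, suffix array
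queries and five related queries are equivalent to \emph{prefix queries} on a
sequence of short strings, with the construction time
preserved~\cite{KK25b,KK26a}. Second, all the problems above are at least as hard
as \textsc{Dictionary Matching}, which asks whether a text contains one of
$\Theta(n/\log n)$ patterns of length $\Theta(\log n)$~\cite{KK25a}.

These results relate the problems to each other, but they do not say which part
of solving them is expensive. We are not aware of any earlier way to confirm a
given BWT, or a given inversion count, that is faster than computing it again.
This leads to our question:

\begin{center}
\emph{Is the $\sqrt{\log n}$ overhead needed to recognize a correct answer, or
only to find one?}
\end{center}

\runin{Our Results}
We show that recognition needs no overhead. For the BWT, the claimed output is
its own certificate.

\begin{theorem}[Checking the BWT]\label{th:bwt}
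Given the packed representations of strings $T$ and $B$ of length $n$ over a
constant alphabet, where $T$ ends with a unique smallest symbol, we can test in
$\Oh(n/\log n)$ time whether $B=\BWT_T$. The test always accepts if $B=\BWT_T$,
and otherwise it rejects with probability at least $\frac12$.
\end{theorem}

Repeating the test $r$ times reduces the error to $2^{-r}$. Thus, the output of
any BWT construction can be audited at the asymptotic cost of reading it.

\runin{Beyond the BWT}
For the other problems, we let the claimed answer come with a proof. The proof is
a single message fixed before the verifier draws its random bits, so the
resulting protocols are of the Merlin--Arthur type (Definition~\ref{def:verifier}).

\begin{theorem}[Verifying string problems]\label{th:strings}
Let $c$ be a constant. For packed inputs of total length $n$ over a constant
alphabet, each of the following has a verifier with running time
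$\Oh(n/\log n+q)$ and error $n^{-c}$, where $q\le n$ is the number of queries or
patterns, if any:
\begin{enumerate}
\item a batch of suffix array, inverse suffix array, and pattern ranking queries;
\item a batch of longest previous factor queries, and the LZ77 factorization;
\item dictionary matching;
\item the length of the longest common substring of two strings.
\end{enumerate}
\end{theorem}

\begin{theorem}[Verifying counting problems]\label{th:counting}
Let $c$, $d$, and $\epsilon>0$ be constants. Consider at most $m$ points and at
most $m$ axis-parallel boxes in $[0\dd m^c)^d$, with the boxes partitioned into
groups. The value of a group is the number of pairs consisting of a box of the
group and a point inside it. The values of all groups have a verifier with
running time $\Oh(m)$, proof length $\Oh(m^{\epsilon})$ words, and error $m^{-c}$.
\end{theorem}

Theorem~\ref{th:counting} covers counting inversions and batches of all six
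prefix queries of~\cite{KK25b} (Corollary~\ref{cr:prefix}). Together, the three
theorems cover every problem in the hierarchy of~\cite{KK25a}; see
Table~\ref{tab}. The number of runs in the BWT is verified by sending the BWT as
the proof, with the error of Theorem~\ref{th:bwt}.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Problem & Time to compute & Time to verify & Proof (words)\\
\midrule
BWT & $n/\sqrt{\log n}$ \cite{KK19} & $n/\log n$ & none\\
$n/\log n$ (inverse) suffix array queries & $n/\sqrt{\log n}$ \cite{KK26b} & $n/\log n$ & $n/\log n$\\
LZ77 factorization & $n/\sqrt{\log n}$ \cite{KK24} & $n/\log n$ & $n/\log n$\\
Longest common substring & $n/\sqrt{\log n}$ \cite{CKPR21} & $n/\log n$ & $n/\log n$\\
Dictionary matching & $n/\sqrt{\log n}$ \cite{KK23} & $n/\log n$ & $n/\log n$\\
Counting inversions & $m\sqrt{\log m}$ \cite{CP10} & $m$ & $m^{\epsilon}$\\
Offline range counting, $d\ge2$ & $m\log^{d-2+1/d}m$ \cite{CP10} & $m$ & $m^{\epsilon}$\\
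\bottomrule
\end{tabular}
\caption{Published computation times and our verification bounds, with
$\Oh(\cdot)$ omitted. The error is constant in the first row and polynomially
small in the others.}\label{tab}
\end{table}

\runin{Scope of the Results}
The two central questions left by~\cite{KK25b} are whether the construction time
can be improved substantially and whether $\Oh(\log^{\epsilon}n)$ query time is
optimal in $\Oh(n)$ bits. \emph{We resolve neither.} What we prove is weaker: it
settles the verification version of the first question. It also constrains the
answer to that question. No argument for a superlinear lower bound on a problem
in the hierarchy can remain valid for Merlin--Arthur verifiers. Moreover, unless
\textsc{Dictionary Matching} can be solved in $\Oh(n/\log^{1/2+\delta}n)$ time for
some $\delta>0$, computing the BWT is slower than checking it by a factor of
nearly $\sqrt{\log n}$.

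\runin{Related Work}
For queries in $\Oh(n)$ bits, inverse suffix array access was accelerated by
Thankachan~\cite{Tha26} and is now known to take constant time~\cite{KK26b},
whereas deterministic suffix array access needs
$\Omega(\log\log n/\log\log\log n)$ probes~\cite{KK26a}.

Randomized checking of outputs goes back to Freivalds~\cite{Fre77} and to Blum and
Kannan~\cite{BK95}; see~\cite{HS17} for checkers of sorting and related
operations. Burkhardt and K\"arkk\"ainen~\cite{BK03} check an explicit suffix
array in $\Oh(n)$ time, and a BWT can be checked in $\Oh(n)$ time by inverting
it. Both are slower than the construction of~\cite{KK19}.

We borrow several ideas. The decomposition of the BWT into a wavelet tree and a
periodic part is from~\cite{KK19}, and the classification of periodic positions
and the reduction of string queries to range queries
follow~\cite{KK19,KK23,KK24,KK25b}. Word-parallel processing of wavelet tree
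nodes is from~\cite{BGKS15,MNV16}. The algebraic core of Theorem~\ref{th:counting}
is the inner product protocol of Aaronson and Wigderson~\cite{AW09}, which was
developed further for data streams~\cite{CCMT14} and for fine-grained
complexity~\cite{Wil16,ACJRW22}. General-purpose interactive proofs~\cite{GKR15}
also have fast verifiers, but they use several rounds of interaction.

\runin{Organization of the Paper}
Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:overview}
outlines the ideas. Sections~\ref{sec:bwt}, \ref{sec:counting},
and~\ref{sec:strings} prove Theorems~\ref{th:bwt}, \ref{th:counting},
and~\ref{th:strings}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions}

We write $[i\dd j]$ and $[i\dd j)$ for integer intervals, and $T[i\dd j)$ for the
corresponding substring. Throughout, $T[1\dd n]$ is a text over an alphabet
$\Sigma$ of constant size $\sigma\ge2$. It ends with a symbol $\dol$ that is the
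smallest in $\Sigma$ and occurs nowhere else. Any text can be put in this form by
appending $\dol$, which shifts all suffix ranks by one. We set $T[i]=\dol$ for
$i\notin[1\dd n]$, and we assume that $n$ exceeds a suitable constant.

The \emph{suffix array} $\SA[1\dd n]$ lists the starting positions of the suffixes
of $T$ in lexicographic order $\prec$, $\ISA$ is its inverse, and
$\BWT_T[i]=T[\SA[i]-1]$. For a string $P$, let $\Occ(P)$ be the set of starting
positions of $P$ in $T$. Let $\Beg(P)$ be the number of suffixes smaller than $P$
(the answer to a \emph{pattern ranking} query), and let
$\End(P)=\Beg(P)+|\Occ(P)|$. The \emph{SA-interval} of $P$ is
$(\Beg(P)\dd\End(P)]$.

We write $\LCE(i,j)$ for the length of the longest common prefix of $T[i\dd n]$
and $T[j\dd n]$. The \emph{longest previous factor} at $j$ is
$\LPF[j]=\max_{i<j}\LCE(i,j)$, with $\LPF[1]=0$. The \emph{LZ77 factorization}
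cuts $T$ from left to right, giving length $\max(1,\LPF[j])$ to the phrase that
starts at $j$. It has $\Oh(n/\log n)$ phrases~\cite{LZ76}.

\subsection{Model of Computation}

We use the word RAM with words of logarithmic length, multiplication, division,
and unit-cost random words. Strings are \emph{packed}, with $\Theta(\log n)$
symbols per word.

\begin{definition}[Verifier]\label{def:verifier}
A \emph{verifier with error $\delta$} is a randomized algorithm that receives an
input, a claimed output, and a proof. If the claim is correct, then some proof
makes it accept with probability $1$. If the claim is wrong, then it accepts with
probability at most $\delta$, whatever the proof. Its time bound holds in every
execution.
\end{definition}

For a decision problem, both possible answers must be verifiable. Our verifiers
reject as soon as a supplied value is out of range or a supplied list is too long.

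\subsection{String Synchronizing Sets}

Fix $\tau=\lfloor\frac1{20}\log_\sigma n\rfloor$, so that
$\sigma^{3\tau}\le n^{0.15}$. The \emph{window} at $j\in[1\dd n-3\tau+2]$ is
$T[j\dd j+3\tau-1)$. It is \emph{periodic} if it has a period of at most
$\tau/3$. Let $\R$ be the set of positions with periodic windows.

\begin{definition}[Synchronizing set~\cite{KK19}]
A set $\SSS\subseteq[1\dd n-2\tau+1]$ is \emph{$\tau$-synchronizing} if it
satisfies:
\begin{itemize}
\item \emph{Consistency:} for $i,j\in[1\dd n-2\tau+1]$ with
  $T[i\dd i+2\tau)=T[j\dd j+2\tau)$, we have $i\in\SSS$ if and only if $j\in\SSS$.
\item \emph{Density:} for $j\in[1\dd n-3\tau+2]$, we have
  $\SSS\cap[j\dd j+\tau)=\emptyset$ if and only if $j\in\R$.
\end{itemize}
\end{definition}

We call the elements of $\SSS$ \emph{anchors}. We write $\suc(j)$ for the smallest
anchor not below $j$, and $\rk(s)$ for the rank of $T[s\dd n]$ among the suffixes
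that start at anchors.

\begin{theorem}\label{th:tools}
Given packed $T$, the following can be constructed deterministically in
$\Oh(n/\log n)$ time:
\begin{enumerate}
\item a $\tau$-synchronizing set $\SSS$ of size $\Oh(n/\log n)$, together with the
  ranks $\rk(s)$~{\rm\cite[Theorems~8.11 and~4.3]{KK19}};
\item structures for $\Oh(1)$-time $\LCE$ queries on $T$ and on its
  reverse~{\rm\cite{KK19}};
\item tables returning $\Beg(X)$, $\End(X)$, and $\min\Occ(X)$ in $\Oh(1)$ time
  for $|X|\le3\tau-1$~{\rm\cite[Section~5.1]{KK23}, \cite[Section~5.2]{KK24}};
\item a bitvector of $\SSS$ with $\Oh(1)$-time rank and select, and hence
  $\Oh(1)$-time $\suc$ and access to the data stored at an
  anchor~{\rm\cite{BGKS15,MNV16}}.
\end{enumerate}
\end{theorem}

All our algorithms on strings start with this preprocessing. Any other property
of a string of at most $3\tau$ symbols, such as its smallest period, is read from
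a table built in $o(n/\log n)$ time.

\subsection{Runs}

For a maximal interval $[a\dd a']\subseteq\R$, let $e=a'+3\tau-1$. We call
$T[a\dd e)$ a \emph{run}, and we say that it is the run of each $j\in[a\dd a']$.
We write $e(j)=e$. The next lemma is standard~\cite{KK19,KK23}.

\begin{lemma}\label{lm:runs}
All windows of a run $T[a\dd e)$ have the same smallest period $p$, and $p$ is a
period of the run. Moreover, $e\le n$, $T[e]\ne T[e-p]$, and $\suc(j)=e-2\tau+1$
for $j\in[a\dd a']$. There are $\Oh(n/\log n)$ runs, of total length $\Oh(n)$.
After $\Oh(n/\log n)$ preprocessing time, the run of any $j\in\R$ can be found in
$\Oh(1)$ time.
\end{lemma}
\begin{proof}
Consecutive windows overlap in $3\tau-2$ symbols, so their smallest periods agree
by the periodicity lemma. Every symbol of a periodic window occurs in it at least
twice, so the run avoids $\dol$ and $e\le n$. If $T[e]=T[e-p]$, then $a'+1\in\R$,
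contradicting maximality.

By density, $[a\dd a'+\tau)$ has no anchor while $(a'\dd a'+\tau]$ has one. Hence
$\suc(j)=a'+\tau=e-2\tau+1$. Similarly, $a=1$ or $a-1\in\SSS$. The maximal
intervals of $\R$ are therefore the intervals $(s'\dd s-\tau]$ for consecutive
elements $s'<s$ of $\SSS\cup\{0\}$ with $s-s'>\tau$. This gives the bounds, and we
store each run at $s$.
\end{proof}

We call $e-2\tau+1$ the \emph{anchor of the run}. The run, and each
$j\in[a\dd a']$, is \emph{negative} if $T[e]\prec T[e-p]$ and \emph{positive}
otherwise. The \emph{class} of a run consists of its sign and its last $3\tau-1$
symbols.

\section{Technical Overview}\label{sec:overview}

\subsection{Checking the BWT}

Outside periodic regions, the BWT is a wavelet tree on $\Oh(n/\log n)$ strings of
$\Oh(\log n)$ bits, one for each anchor~\cite{KK19}. Building the tree is slow
because each string carries its unread bits through many levels. To check a
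claimed tree, one bit per string suffices. We give each leaf a random bit and send
these bits to the root along the paths that the claimed tree prescribes. This
moves $\Oh(n)$ bits in total, a word at a time. At the root, each string knows
which bit it should receive. If the tree is wrong, then some string hears from the
wrong leaf, and it notices with probability $\frac12$. The periodic part of the
BWT can simply be computed in $\Oh(n/\log n)$ time.

\subsection{Verifying Counts}

A range tree of degree $m^{\Omega(1)}$ has constant depth. It splits a counting
problem into many sparse subproblems that all live on one grid of size at most
$m^{\epsilon}$. We extend each subproblem to a polynomial in the grid cell.
Evaluating all these polynomials at one random point costs one table lookup per
input object, so the protocol of~\cite{AW09} runs in linear time. Verifying many
answers at once needs one more step. A random linear combination of the answers is
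not available, because the proof is fixed first. Instead, the proof certifies that
the sum of the squared errors is zero.

\subsection{Verifying String Queries}

The occurrences of a fragment that contains an anchor form a rectangle, once the
anchors are sorted by the text on their right and on their left. The proof
supplies the rectangle, and $\Oh(1)$ $\LCE$ queries confirm it. Periodic fragments
lead to boxes over the runs. Each string claim thus becomes $\Oh(1)$ counting
claims.

\section{Checking the Burrows--Wheeler Transform}\label{sec:bwt}

\subsection{Problem Definition}

\begin{framed}
\noindent\textsc{BWT Checking}
\begin{description}
\item[Input:] The packed representations of $T$ and of a string $B\in\Sigma^n$.
\item[Output:] \texttt{YES} if $B=\BWT_T$, and \texttt{NO} otherwise.
\end{description}
\end{framed}

\subsection{The Nonperiodic Positions}

\begin{definition}[Distinguishing prefixes~\cite{KK19}]
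Let $\D$ consist of the strings $T[j\dd\suc(j)+2\tau)$ over all $j\in[1\dd n]$ such
that $\suc(j)$ exists and $\suc(j)-j<\tau$. For a string $Y$ with $|Y|\ge2\tau$,
let $\SSS_Y$ be the list, ordered by $\rk$, of the anchors $s$ such that $Y$ is a
suffix of $T[0\dd s+2\tau)$.
\end{definition}

\begin{lemma}\label{lm:dist}
Let $D\in\D$ and $\delta=|D|-2\tau$.
\begin{enumerate}
\item The SA-interval of $D$ lists the positions $s-\delta$ for $s\in\SSS_D$, in
  this order. Distinct strings in $\D$ have disjoint SA-intervals.
\item If $\delta>0$, then deleting the first symbol of $D$ yields a string in $\D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D=T[j\dd\suc(j)+2\tau)$ and $j'\in\Occ(D)$. For $i\in[0\dd\delta]$,
consistency shows that $j'+i\in\SSS$ if and only if $j+i\in\SSS$, that is,
$i=\delta$. Thus $\suc(j')=j'+\delta$. In particular, $j'$ determines $D$, which
gives disjointness. Conversely, $D$ does not start with $\dol$, so every
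$s\in\SSS_D$ gives an occurrence $s-\delta\ge1$. The suffixes at these occurrences
share their first $\delta$ symbols, so they are ordered by $\rk(s)$. The second
claim follows from $\suc(j+1)=\suc(j)$.
\end{proof}

Let $\Lv=\{cD: c\in\Sigma,\,D\in\D\}\setminus\D$. By Lemma~\ref{lm:dist}, the set
$\D\cup\Lv$ is a forest in which $D\in\D$ has children $cD$ for $c\in\Sigma$. Its
roots have length $2\tau$, and its leaves are the strings in $\Lv$.

For an anchor $s$, let $V(s)$ be the shortest suffix of $T[0\dd s+2\tau)$ that has
length at least $2\tau$ and is not in $\D$. It exists because $T[0]=\dol$. We have
$V(s)\in\Lv$ and $|V(s)|\le3\tau$. For every node $Y$, the anchor $s$ belongs to
$\SSS_Y$ if and only if $Y$ is a suffix of $V(s)$, because all proper ancestors of
$Y$ lie in $\D$.

\begin{proposition}\label{pr:nonperiodic}
We can test in $\Oh(n/\log n)$ time whether $B$ agrees with $\BWT_T$ on the
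SA-intervals of all $D\in\D$. The test always accepts if it does, and otherwise it
rejects with probability at least $\frac12$.
\end{proposition}
\begin{proof}
Let $C_D$ be the substring of $B$ on the SA-interval of $D$.

\medskip\noindent\textit{Algorithm.}
\begin{enumerate}
\item Compute $\D$, the leaves $V(s)$, and all sizes $|\SSS_Y|$.
\item Reject unless, for all $D\in\D$ and $c\in\Sigma$, the symbol $c$ occurs
  exactly $|\SSS_{cD}|$ times in $C_D$.
\item Choose $h:\Lv\to\{0,1\}$ uniformly at random. For each leaf $Y$, let $A_Y$
  be the bitvector consisting of $|\SSS_Y|$ copies of $h(Y)$.
\item For each $D\in\D$, by decreasing length, form the bitvector $A_D$ by
  scanning $C_D$ and, for each symbol $c$, taking the next unused bit of $A_{cD}$.
\item Accept if and only if, for every root $D$, the bitvector $A_D$ lists the
  bits $h(V(s))$ for $s\in\SSS_D$.
\end{enumerate}

\medskip\noindent\textit{Correctness.}
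By Lemma~\ref{lm:dist}, $C_D$ is correct if and only if, for every $k$, the $k$th
anchor of $\SSS_D$ belongs to $\SSS_{cD}$ for $c=C_D[k]$. A correct $B$ therefore
passes Step~2.

Suppose that Step~2 is passed. Define $\SSS'_D=\SSS_D$ for each root $D$, and let
$\SSS'_{cD}$ be the sublist of $\SSS'_D$ at the positions where $C_D$ has the
symbol $c$. By Step~2, $|\SSS'_Y|=|\SSS_Y|$ for all nodes $Y$, so these lists are
well defined. Each anchor $s$ reaches exactly one leaf $V'(s)$, which does not
depend on $h$. By induction from the leaves, $A_Y$ lists the bits $h(V'(s))$ for
$s\in\SSS'_Y$. Hence, Step~5 accepts exactly when $h(V'(s))=h(V(s))$ for all
$s\in\SSS$.

If all $C_D$ are correct, then $V'=V$ and the test accepts. Conversely, suppose
that $V'=V$ and that $\SSS'_D=\SSS_D$ for some $D\in\D$. The $k$th anchor $s$ of
this list is sent to $cD$ for $c=C_D[k]$, so $cD$ is a suffix of $V'(s)=V(s)$.
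Thus $C_D$ is correct, and $\SSS'_{cD}=\SSS_{cD}$ for all $c$. By induction from
the roots, all $C_D$ are correct. Consequently, if some $C_D$ is wrong, then
$V'(s)\ne V(s)$ for some $s$. These two leaves receive different bits with
probability $\frac12$.

\medskip\noindent\textit{Running time.}
The strings of $\D$ contributed by an anchor $s$ depend only on
$T[s-\tau\dd s+2\tau)$ and on $\min(\tau,s-s')$, where $s'$ precedes $s$ in
$\SSS\cup\{0\}$. We mark these pairs in a table and expand each distinct pair
once. The leaf $V(s)$ is then a table lookup on $T[s-\tau\dd s+2\tau)$. The sizes
$|\SSS_Y|$ are obtained by counting at the leaves and summing upward. The forest
has $\Oh(n^{0.15})$ nodes, so Step~1 takes $\Oh(n/\log n)$ time.

Let $g=\lfloor\log n/(2\sigma+2\lceil\log\sigma\rceil)\rfloor$. We use a table
indexed by $g$ symbols of $C_D$ and by the next $g$ bits of each $A_{cD}$. It has
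at most $\sqrt n$ entries. Each entry gives $g$ bits of $A_D$ and the number of
occurrences of each symbol. Steps 2--4 thus spend $\Oh(1+|\SSS_Y|/\log n)$ time at
a node $Y$. The sizes $|\SSS_Y|$ sum to at most $n$ over $\D$ by
Lemma~\ref{lm:dist}, and to $|\SSS|$ over $\Lv$. Finally, Step~5 takes
$\Oh(|\SSS|)$ time, since the lists of the roots are consecutive blocks of the
sorted anchors.
\end{proof}

\subsection{The Periodic Positions}

For a periodic window $X$ and an integer $t\ge3\tau-1$, let $f^-_X(t)$ be the
number of negative positions $j\in\Occ(X)$ with $e(j)-j<t$. Define $f^+_X(t)$ in
the same way for positive positions.

\begin{lemma}\label{lm:rank}
Let $j\in\R$ have window $X$, and let $t=e(j)-j$ and $s=\suc(j)$. Let $\mathcal A$
be the set of anchors of the runs that have length at least $t$ and the same class
as the run of $j$. Then
\[
\ISA[j]=\begin{cases}
\Beg(X)+f^-_X(t)+|\{s'\in\mathcal A:\rk(s')\le\rk(s)\}| & \text{if $j$ is negative},\\
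\End(X)-f^+_X(t)-|\{s'\in\mathcal A:\rk(s')>\rk(s)\}| & \text{if $j$ is positive}.
\end{cases}
\]
\end{lemma}
\begin{proof}
Let $j$ be negative. We count the positions $j'\in\Occ(X)$ with
$T[j'\dd n]\preceq T[j\dd n]$. Put $t'=e(j')-j'$. The two suffixes agree on their
first $\min(t,t')$ symbols.
\begin{itemize}
\item If $t'<t$, then the period breaks first for $j'$, so $j'$ is counted exactly
  when it is negative. This gives $f^-_X(t)$.
\item If $t'>t$, or if $t'=t$ and $j'$ is positive, then $T[j'\dd n]$ is larger.
\item The negative positions with $t'=t$ correspond to the negative runs ending
  with $T[j\dd e(j))$. These are exactly the runs with anchors in $\mathcal A$.
  Their anchors lie at the same offset $t-2\tau+1$ from $j'$, within the common
  prefix, so $\rk$ decides the order.
\end{itemize}
For positive $j$, we count the larger suffixes in the same way and subtract from
$\End(X)$.
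\end{proof}

\begin{proposition}\label{pr:offsets}
Any $q$ values of the form $f^{\pm}_X(t)$, with $t\le n$, can be computed in
$\Oh(n/\log n+q)$ total time.
\end{proposition}
\begin{proof}
The \emph{signature} of a run consists of its first window, its length, and its
sign. Only $\Oh(\sqrt n)$ runs are longer than $\sqrt n$, so there are
$\Oh(n^{0.65})$ distinct signatures. We find them and their multiplicities by
radix sort.

For each signature, take one of its runs, with interval $[a\dd a']$ and period
$p$. For each $j\in[a\dd\min(a+p-1,a')]$, create a record holding the window at
$j$, the sign, the value $z=e(j)-j$, and the multiplicity as a weight. These
windows are distinct, and each repeats within the run at every $p$th position.
Hence, for a fixed window $X$ with smallest period $p$ and a fixed sign, the
function $f=f^{\pm}_X$ satisfies
\[
f(t)=\sum_{\text{records}}\text{weight}\cdot
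|\{t'\in[3\tau-1\dd t): t'\le z\text{ and }t'\equiv z\ (\mathrm{mod}\ p)\}|,
\]
where the sum is over the records with this window and sign.

Call $3\tau-1$ and the values $z+1$ \emph{breakpoints}. For a breakpoint $b$ and a
residue $r$, let $w_b[r]$ be the total weight of the records with $z\ge b$ and
$z\equiv r\pmod p$. If $t\ge b$ and no breakpoint lies strictly between $b$ and
$t$, then
\[
f(t)=f(b)+\sum_{t'\in[b\dd t)}w_b[t'\bmod p].
\]
Given the prefix sums of $w_b$, this formula takes $\Oh(1)$ time to evaluate. We
radix sort the breakpoints and the requests together, by window, sign, and value.
We then sweep through them, maintaining $f(b)$, $w_b$, and the prefix sums. This
costs $\Oh(\tau)$ time per breakpoint and $\Oh(1)$ per request. There are
$\Oh(n^{0.65}\tau)$ breakpoints in total.
\end{proof}

\begin{proposition}\label{pr:periodic}
We can compute $\BWT_T$ on the SA-intervals of all periodic windows
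deterministically in $\Oh(n/\log n)$ time.
\end{proposition}
\begin{proof}
Let $j\in\R$ have window $X$ with smallest period $p$. If $j-1\in\R$, then
$T[j-1]=T[j-1+p]=X[p]$. We therefore fill the SA-interval of each periodic window
$X$ with $X[p]$, a word at a time. It remains to write $T[a-1]$ at index $\ISA[a]$
for each run $T[a\dd e)$.

By Lemma~\ref{lm:rank} and Proposition~\ref{pr:offsets}, it suffices to find the
rank of each run, by the $\rk$ value of its anchor, among the runs of its class
that are at least as long, together with the number of those runs. We radix sort
the runs by class and $\rk$, and also by class and length. Within a class, we
process the distinct lengths $t$ in increasing order. Call a run \emph{alive} if
its length is at least $t$. We keep a list, ordered by $\rk$, that contains all
alive runs and in which at least half of the entries are alive. A bitvector marks
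the alive entries, and every run stores its index in the list. For each $t$, we
proceed as follows:
\begin{enumerate}
\item Compute the prefix counts of the bitvector at every
  $\lfloor\frac12\log n\rfloor$th position. With $k_t$ alive runs, this takes
  $\Oh(1+k_t/\log n)$ time using a table.
\item Find the rank of each run of length $t$ in $\Oh(1)$ time, and then unmark
  these runs.
\item If fewer than half of the entries remain marked, rebuild the list. The cost
  is charged to the removed entries.
\end{enumerate}
A run of length $\ell$ is alive for at most $\ell$ values of $t$. The numbers
$k_t$ thus sum to $\Oh(n)$ over all classes, and the total time is
$\Oh(n/\log n)$.
\end{proof}

\subsection{Summary}

\begin{proof}[Proof of Theorem~\ref{th:bwt}]
For each $j>n-3\tau+2$, the suffix $T[j\dd n]$ is short and occurs once. Hence,
$\ISA[j]=\End(T[j\dd n])$ is a table lookup, and we compare $B[\ISA[j]]$ with
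$T[j-1]$ directly. We handle the positions in $\R$ by comparing $B$ with the output
of Proposition~\ref{pr:periodic}. By density, every remaining position is an
occurrence of a string in $\D$, so Proposition~\ref{pr:nonperiodic} covers it.
\end{proof}

\section{Verifying Range Counting and Prefix Queries}\label{sec:counting}

\subsection{Problem Definition}

\begin{framed}
\noindent\textsc{Grouped Sums}
\begin{description}
\item[Input:] Integers $u\le N$ and a table $K\in\{0,1\}^{[0\dd u)\times[0\dd u)}$.
  A list of at most $N$ \emph{items} $(\kappa,\alpha)$, with a \emph{key}
  $\kappa\in[0\dd N^{\Oh(1)})$ and a \emph{type} $\alpha\in[0\dd u)$. At most $N$
  \emph{queries}, each a list of \emph{terms} $(\eta,\kappa,\beta)$ with
  $\eta\in\{-1,1\}$, a key $\kappa$, and a type $\beta$. There are at most $N$
  terms in total.
\item[Output:] For the $j$th query, the value
  $v_j=\sum_{(\eta,\kappa,\beta)}\eta\sum_{(\kappa,\alpha)}K[\alpha,\beta]$. The
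  outer sum is over its terms, and the inner sum is over the items with the same key.
\end{description}
\end{framed}

\subsection{The Protocol}

\begin{proposition}\label{pr:grouped}
For every constant $c$, \textsc{Grouped Sums} has a verifier with running time
$\Oh(N+u^2)$, proof length $\Oh(u^2)$ words, and error $N^{-c}$.
\end{proposition}
\begin{proof}
Let $y_j$ be the claimed values. Since $|v_j|\le N^2$, we reject if some
$|y_j|>N^2$. Let $p$ be a prime in $(M\dd2M]$, where $M=8N^{c+5}$. Elements of
$\mathbb F_p$ fit in $\Oh(1)$ words. For $\alpha\in[0\dd u)$, let
$\chi_\alpha\in\mathbb F_p[x]$ be the polynomial of degree less than $u$ that
equals $1$ at $\alpha$ and $0$ elsewhere on $[0\dd u)$. Define
\begin{align*}
\phi_\kappa(x)&=\sum_{\text{items }(\kappa,\alpha)}\chi_\alpha(x), &
F_j(x)&=-y_j\chi_0(x)+\sum_{(\eta,\kappa,\beta)\text{ in query }j}\eta\,\phi_\kappa(x)\,\gamma_\beta(x),\\
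\gamma_\beta(x)&=\sum_{\alpha}K[\alpha,\beta]\,\chi_\alpha(x), &
G(x,x')&=\sum_jF_j(x)F_j(x').
\end{align*}
For $\alpha\in[0\dd u)$, the value $\phi_\kappa(\alpha)$ is the number of items
equal to $(\kappa,\alpha)$, and $\gamma_\beta(\alpha)=K[\alpha,\beta]$. Hence
$\sum_\alpha F_j(\alpha)=v_j-y_j$ in $\mathbb F_p$, and
\[
\sum_{\alpha,\alpha'\in[0\dd u)}G(\alpha,\alpha')=\sum_j(v_j-y_j)^2.
\]
As an integer, the right-hand side is at most $4N^5<p$. It therefore vanishes in
$\mathbb F_p$ if and only if all claims are correct.

\medskip\noindent\textit{Algorithm.}
The proof consists of $p$ and the coefficients of a polynomial $G'(x,x')$ of degree
at most $2u-2$ in each variable. An honest proof has $G'=G$.
\begin{enumerate}
\item Check that $p\in(M\dd 2M]$ and that $p$ is prime~\cite{AKS04}.
\item Check that $\sum_{\alpha,\alpha'\in[0\dd u)}G'(\alpha,\alpha')=0$.
\item Draw $r,r'$ independently and uniformly from
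  $[0\dd2^{\lfloor\log p\rfloor})$. Accept if and only if $G'(r,r')=G(r,r')$.
\end{enumerate}

\medskip\noindent\textit{Correctness.}
Correct claims with an honest proof always pass. If a claim is wrong and Step~2 is
passed, then $G'-G$ is a nonzero polynomial of total degree at most $4u$. By the
Schwartz--Zippel lemma, it vanishes at $(r,r')$ with probability at most
$8u/p\le N^{-c}$.

\medskip\noindent\textit{Running time.}
Step~1 takes polylogarithmic time. Step~2 takes $\Oh(u^2)$ time using the power
sums $\sum_\alpha\alpha^i$, and so does the evaluation of $G'(r,r')$. To evaluate
$G$, we tabulate all $\chi_\alpha$ and $\gamma_\beta$ at $r$ and $r'$ in
$\Oh(u^2+u\log N)=\Oh(N+u^2)$ time. We then radix sort the items and terms by key.
One scan yields $\phi_\kappa(r)$ and $\phi_\kappa(r')$ for every key in use, and
then all $F_j(r)$ and $F_j(r')$, in $\Oh(N)$ time.
\end{proof}

\subsection{Summary}

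\begin{proof}[Proof of Theorem~\ref{th:counting}]
We may assume that $\epsilon\le\frac12$. Let
$b=2^{\lceil\epsilon\log m/(2d)\rceil}$, and write all coordinates in base $b$ with
$k=\Oh(1)$ digits, where $b^k>m^c$. By inclusion--exclusion, the number of points
in a box is a signed sum of $2^d$ \emph{dominance counts}. The dominance count of
a corner $y$ is the number of points $x$ with $x_i<y_i$ for all $i\in[1\dd d]$.

For a point or corner $x$ and a vector $\iota\in[1\dd k]^d$, let $\kappa_\iota(x)$
encode $\iota$ and the first $\iota_i-1$ digits of each $x_i$. Let
$\alpha_\iota(x)\in[0\dd b)^d$ consist of the $\iota_i$th digit of each $x_i$.
Define $K[\alpha,\beta]=1$ exactly when $\alpha$ is smaller than $\beta$ in every
coordinate. If $x_i<y_i$ for all $i$, then exactly one $\iota$ satisfies both
$\kappa_\iota(x)=\kappa_\iota(y)$ and $K[\alpha_\iota(x),\alpha_\iota(y)]=1$, namely
the vector of first differing digits. Otherwise, no $\iota$ does.

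We create the items $(\kappa_\iota(x),\alpha_\iota(x))$ for all points $x$ and all
$\iota$. Each group of boxes becomes one query, with a term
$(\pm1,\kappa_\iota(y),\alpha_\iota(y))$ for every corner $y$ of its boxes and
every $\iota$. This is an instance of \textsc{Grouped Sums} with $N=\Theta(m)$ and
$u=b^d=\Oh(m^{\epsilon/2})$, so Proposition~\ref{pr:grouped} applies.
\end{proof}

\begin{corollary}\label{cr:prefix}
On inputs of $m$ words with polynomially bounded values, the following have
verifiers with running time $\Oh(m)$ and error $m^{-c}$:
\begin{enumerate}
\item counting inversions, colored inversions, and orthogonal segment
  intersections, as well as \textsc{String Nesting} and \textsc{Range Prefix
  Search}~{\rm\cite{KK25a}}, with proofs of $\Oh(m^{\epsilon})$ words;
\item any batch of prefix rank, select, special rank, range emptiness, range
  reporting, and range minimum queries~{\rm\cite{KK25b}} whose answers have total
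  size $\Oh(m)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The inversions of an array $A$ form one group: take the points $(i,A[i])$ and, for
each $j$, the box $\{i<j,\ A[i]>A[j]\}$. Colors add a third coordinate and split
each box in two. For segment intersections, a vertical segment is a point in three
dimensions and a horizontal segment is a box. The strings with a given prefix form
an interval of integers, so the two remaining problems in the first item ask
whether some point lies in some rectangle. Here the proof includes the value of
the group of all rectangles.

For prefix queries on a sequence $W$, take the points $(i,W[i])$, with the strings
read as integers. A rank, special rank, or emptiness query is decided by one
rectangle count, which the proof supplies. The $r$th string with prefix $X$ is
$W[i]$ exactly when $W[i]$ has prefix $X$ and its rank is $r$. A reported list is
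correct when its entries are distinct and valid and its length equals the count.
For a range minimum over an array $A$, add $A[i]$ as a third coordinate. The
claimed index must be valid, and two boxes must be empty: the one with smaller
values and the one with an equal value and a smaller index. A claim that no valid
index exists is again one count.
\end{proof}

\section{Verifying String Queries}\label{sec:strings}

In this section, we produce $\Oh(1)$ sets of $\Oh(n/\log n)$ points and
$\Oh(n/\log n+q)$ claims about the numbers of points in boxes. They depend only on
the input, the claimed output, and the proof. We pass them to
Theorem~\ref{th:counting}, with $m=\Theta(n/\log n+q)$ and with a constant large
enough to make the error at most $n^{-c}$.

\subsection{Preliminaries}

Let $\lk(s)$ be the rank of the reverse of $T[1\dd s)$ among these strings for all
anchors. For an anchor $s$ and a fragment $T[s-x\dd s+y)$ of $T[1\dd n]$, with
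$x,y\ge0$, define
\[
\Rect(s,x,y)=\{s'\in\SSS: s'-x\in\Occ(T[s-x\dd s+y))\}.
\]

\begin{lemma}\label{lm:rect}
With a proof of $\Oh(n/\log n+q)$ words, a deterministic verifier can obtain in
$\Oh(n/\log n+q)$ time all ranks $\lk(s)$ and, for $q$ given triples $(s,x,y)$,
intervals $I,J$ such that
$\Rect(s,x,y)=\{s'\in\SSS:\rk(s')\in I\text{ and }\lk(s')\in J\}$.
\end{lemma}
\begin{proof}
The proof lists the anchors by $\lk$. We check that the list is a permutation of
$\SSS$, and we compare consecutive entries using $\LCE$ queries on the reversed
text.

The anchors $s'$ whose suffixes start with $T[s\dd s+y)$ form an interval $I$ in
the order $\rk$, and the proof gives its endpoints. We check that both endpoints
have this property and that their outer neighbors, if present, do not. This takes
four $\LCE$ queries. The interval $J$ of the anchors preceded by $T[s-x\dd s)$ is
checked in the same way on the reversed text.
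\end{proof}

\subsection{Suffix Array Queries}

\begin{proposition}\label{pr:isa}
Any $q$ claims of the form $\ISA[j]=i$ can be verified in $\Oh(n/\log n+q)$ time
with error $n^{-c}$.
\end{proposition}
\begin{proof}
We consider three cases:
\begin{itemize}
\item If $j>n-3\tau+2$, then $\ISA[j]=\End(T[j\dd n])$ is a table lookup.
\item If $j\le n-3\tau+2$ and $j\notin\R$, let $s=\suc(j)$ and
  $D=T[j\dd s+2\tau)\in\D$. By Lemma~\ref{lm:dist}, the claim says that exactly
  $i-\Beg(D)$ anchors $s'\in\Rect(s,s-j,2\tau)$ satisfy $\rk(s')\le\rk(s)$. By
  Lemma~\ref{lm:rect}, this is a box count on the points $(\rk(s'),\lk(s'))$.
\item If $j\in\R$, we use Lemma~\ref{lm:rank}. Proposition~\ref{pr:offsets} gives
  the values $f^\pm_X(t)$ for all such claims. The remaining summand is a box count
  on the points that give, for each run, its class, its length, and the $\rk$
  value of its anchor.\qedhere
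\end{itemize}
\end{proof}

\subsection{Absence of Occurrences}

\begin{proposition}\label{pr:absent}
Any $q$ claims of the form ``$T[j\dd j+k)$ has no occurrence starting in
$[1\dd z]$'', where $k\ge1$ and $j+k\le n+1$, can be verified in
$\Oh(n/\log n+q)$ time with error $n^{-c}$.
\end{proposition}
\begin{proof}
Let $P=T[j\dd j+k)$. If $k\le3\tau-1$, we look up $\min\Occ(P)$. Otherwise,
$s=\suc(j)$ exists by density and Lemma~\ref{lm:runs}. Let $\delta=s-j$. We
consider two cases.

\medskip\noindent\textit{The anchored case: $\delta+2\tau\le k$.}
By consistency, $j'+\delta\in\SSS$ for every $j'\in\Occ(P)$. The claim thus says
that no $s'\in\Rect(s,\delta,k-\delta)$ satisfies $s'\le z+\delta$. This is the
emptiness of a box for the points $(\rk(s'),\lk(s'),s')$.

\medskip\noindent\textit{The periodic case: $\delta+2\tau>k$.}
Here $\delta\ge\tau$, so $j\in\R$. Moreover, $j+k\le s+2\tau-1=e(j)$, so $P$ lies
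within the run of $j$. Let $p$ be the smallest period of this run.

For $i\in\R$ whose window has smallest period $p_i$, the \emph{root} of $i$ is the
smallest cyclic rotation $H$ of $T[i\dd i+p_i)$. The \emph{phase} of $i$ is the
number $\psi\in[0\dd p_i)$ with $T[i\dd i+p_i)=H[\psi+1\dd p_i]\,H[1\dd\psi]$.
Within a run, the root is fixed and the phase advances by one modulo the period.

Let $H$ and $\psi$ be the root and phase of $j$. A position $j'$ is an occurrence
of $P$ if and only if $j'\in\R$, it has root $H$ and phase $\psi$, and
$j'+k\le e(j')$. Consider a run $T[a\dd e)$ with root $H$, and let $\varphi$ be the
phase of $a$. Its first candidate position is $a+((\psi-\varphi)\bmod p)$. Hence,
the run contains an occurrence of $P$ if and only if
\[
(\varphi\le\psi\ \text{ and }\ e-a+\varphi\ge k+\psi)\quad\text{or}\quad
(\varphi>\psi\ \text{ and }\ e-a+\varphi\ge k+\psi+p).
\]
If $z\in\R$, we inspect the run of $z$ directly in $\Oh(1)$ time. For every other
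run, either $a>z$, or $a\le z$ and all its occurrences of $P$ start before $z$. The
runs of the latter kind are those with $a$ below a threshold known in $\Oh(1)$
time. The rest of the claim is therefore the emptiness of two boxes for the points
$(\text{root},a,\varphi,e-a+\varphi)$.
\end{proof}

\subsection{Longest Common Substring}

\begin{proposition}\label{pr:lcs}
Given strings $S_1,S_2$ of total length $n$ and an integer $k\ge1$, the claim that
they have no common substring of length $k$ can be verified in $\Oh(n/\log n)$ time
with error $n^{-c}$.
\end{proposition}
\begin{proof}
We preprocess $T=S_1\hash S_2\dol$ and $T'=S_2\hash S_1\dol$, where $\hash$ is a new
symbol. Both texts use the same $\tau$. If $k\le3\tau-1$, the tables of leftmost
occurrences for $T$ and $T'$ tell us, for every string of length $k$, whether it
occurs in $S_1$ and in $S_2$. Let us thus assume that $k\ge3\tau$. We exclude two
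kinds of common substrings.

\medskip\noindent\textit{Substrings starting with a periodic window.}
Suppose that such a substring occurs in $T$ at $j_1$ (within $S_1$) and at $j_2$
(within $S_2$), and let $p$ be the smallest period of its first window. If
$j_1-1,j_2-1\in\R$, then $T[j_1-1]=T[j_1-1+p]=T[j_2-1+p]=T[j_2-1]$. We then get
another common substring of length $k$ by moving both occurrences one step left.
We repeat this until one of them begins at the start of a run.

It thus suffices to verify the following for each run start $j$ with
$T[j\dd j+k)$ inside $S_2$: this fragment has no occurrence starting in
$[1\dd|S_1|]$. We do the same in $T'$ with the roles exchanged. These are
$\Oh(n/\log n)$ claims for Proposition~\ref{pr:absent}, and all of them hold if
there is no common substring of length $k$.

\medskip\noindent\textit{Substrings starting with a nonperiodic window.}
We build an instance of \textsc{Grouped Sums}. Scan the anchors of $T$ by $\rk$,
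starting a new key whenever the $\LCE$ of consecutive anchors is below $k-\tau$.
Two distinct anchors $s,s'$ then share a key if and only if
$\LCE(s,s')\ge k-\tau$. The type of $s$ is the pair
\[
\big(T[s-\tau\dd s),\ T[s+k-\tau\dd s+k)\big).
\]
Define $K$ to be $1$ on two types if the following holds for some
$\delta\in[0\dd\tau)$: their first components share the last $\delta$ symbols,
their second components share the first $\tau-\delta$ symbols, and none of these
symbols is $\hash$ or $\dol$. The anchors in $S_1$ give the items. The anchors in
$S_2$ give the terms of a single query, all with $\eta=1$.

A pair of anchors that contributes to this query yields a common substring of
length $\delta+(k-\tau)+(\tau-\delta)=k$. Conversely, suppose that a common
substring occurs at $j_1\notin\R$ and $j_2$. Then $\delta=\suc(j_1)-j_1<\tau$ by
density, and $j_2+\delta\in\SSS$ by consistency, so the anchors $j_1+\delta$ and
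$j_2+\delta$ contribute. We verify with Proposition~\ref{pr:grouped} that the query
has value $0$. Here $N=\Theta(n/\log n)$ and $u=\sigma^{2\tau}=\Oh(n^{0.1})$.
\end{proof}

\subsection{Summary}

\begin{proof}[Proof of Theorem~\ref{th:strings}]
We handle the four items in turn.
\begin{enumerate}
\item The claim $\SA[i]=j$ is the same as $\ISA[j]=i$, so
  Proposition~\ref{pr:isa} covers both. For a claim $\Beg(P)=r$, the proof supplies
  $\SA[r]$ and $\SA[r+1]$, where they exist. We verify these entries and check that
  $T[\SA[r]\dd n]\prec P\preceq T[\SA[r+1]\dd n]$ in $\Oh(1+|P|/\log n)$ time.

\item For a claim $\LPF[j]=\ell$ with $\ell>0$, the proof supplies $i<j$, and we
  check that $\LCE(i,j)\ge\ell$. For every $\ell\ge0$, we verify by
  Proposition~\ref{pr:absent} that $T[j\dd j+\ell]$ has no occurrence starting in
  $[1\dd j-1]$. For the variant in which the source may not overlap $j$, we require
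  $i+\ell\le j$ and use the interval $[1\dd j-\ell-1]$. An LZ77 factorization is
  verified through the $\LPF$ values at its $\Oh(n/\log n)$ phrase starts. Sending
  the factorization in the proof also certifies its size and its parity.

\item Concatenate the text $S$, a new symbol $\hash$, all the patterns, and $\dol$.
  A positive answer is certified by one occurrence. A negative answer consists of
  one claim per pattern, namely that it has no occurrence starting in
  $[1\dd|S|]$, and Proposition~\ref{pr:absent} applies.

\item For a claimed length $\lambda$, the proof supplies the two positions of a
  common substring of that length, which we check with one $\LCE$ query. We then
  apply Proposition~\ref{pr:lcs} with $k=\lambda+1$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
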